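# Cyclic algebras in the relative Brauer groups $\mathrm{Br}(k(\mathcal C)/k)$ of plane cubics, and noncyclic algebras in higher degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be any field and let $\mathcal C$ be any smooth plane cubic over $k$. We give a closed formula presenting each element of $\mathrm{Br}(k(\mathcal C)/k)$ as a cyclic algebra over $k$, in terms of a rational point of the Jacobian. We then determine exactly when cyclicity persists for the curves $Z^n=f(X,Y)$. It holds for all nondegenerate $f$ over all extensions of a field $k_0$ if and only if $\mu_{p^e}\subseteq k_0(\mu_p)$ for every prime power $p^e$ dividing $n$. For $k_0=\mathbb Q$ this means that $n$ is squarefree. When the condition fails, noncyclic algebras also occur for cyclic twists of elliptic curves. In both families we find algebras that are not crossed products.

## §1. Introduction

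Let $k$ be a field and let $\mathcal C$ be a smooth projective curve over $k$. The relative Brauer group $\mathrm{Br}(k(\mathcal C)/k)$ consists of the classes in $\mathrm{Br}(k)$ split by the function field $k(\mathcal C)$. Our aim is to present these classes as cyclic algebras, and to find out when this cannot be done. The basic examples are the curves
$$\mathcal C_f:\ Z^n=f(X,Y),\tag{1.1}$$
where $\operatorname{char}(k)\nmid n$ and $f$ is a binary form of degree $n$ which is nondegenerate, i.e., has $n$ distinct zeros.

For $n=3$ and $\operatorname{char}(k)\neq2,3$, Haile, Han and Wadsworth [HHW] computed this group. They showed that $\mathcal C_f$ is a *cyclic twist* of its Jacobian $\mathcal E$, that is, a torsor coming from a class $\gamma\in H^1(k,\mathcal T)$, where $\mathcal T\subseteq\mathcal E$ is a Galois stable cyclic subgroup. Let $\mathcal T'$ be the kernel of the dual isogeny $\mathcal E/\mathcal T\to\mathcal E$, with connecting map $\partial:\mathcal E(k)\to H^1(k,\mathcal T')$. By Ciperiani and Krashen [CK], a cyclic twist splits the cup products
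$$\partial(P)\cup\gamma,\qquad P\in\mathcal E(k),\tag{1.2}$$
and for $\mathcal C_f$ these make up the whole group. In [HHW] they are written as cyclic algebras when $f$ is diagonalizable, and are left as cup products otherwise.

Clifford algebras, used for this problem by Haile [H], have since led to results for other cubics. Kuo [K$_1$], [K$_2$] treated $Z^3-eXYZ=f(X,Y)$ and the cyclic twists of period $2$ or $3$. Chapman and Kuo [ChK] obtained symbols when $\mu_3\subseteq k$ and the cubic meets a line in $Z^3=aX^3$, and also for $Z^3-eXYZ=f(X,Y)$ in characteristic $3$. Fisher [F] gave generators and relations for all smooth cubics in characteristic not $2$ or $3$, reaching a cyclic presentation after quadratic extensions of $k$. In degree $3$ cyclic presentations exist by Wedderburn's theorem, and [HKRT, Prop. 28] contains a procedure for passing to one from a cup product. Our first result, Theorem 4.1, is a closed formula over $k$ itself. It applies to every smooth plane cubic, with no condition on the characteristic or on roots of unity.

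One would like the algebras to be cyclic for all $n$. Consider the following condition on a field $k_0$ with $\operatorname{char}(k_0)\nmid n$:
$$\mu_{p^e}\subseteq k_0(\mu_p)\quad\text{for every prime power } p^e \text{ dividing } n.\tag{1.3}$$
Theorem 6.2 says that (1.3) is necessary and sufficient for all the groups $\mathrm{Br}(k(\mathcal C_f)/k)$, with $k\supseteq k_0$, to consist of cyclic algebras of degree dividing $n$. Sufficiency follows from Vishne's extension [V] of Albert's cyclicity criterion; necessity is the new part. Theorem 7.1 shows that when (1.3) fails, the cup products (1.2) need not be cyclic either.

Noncyclic algebras with a radical maximal subfield were found by Albert [A] and by Matzri, Rowen and Vishne [MRV]. Here we need a whole plane of elements with central $n$-th powers, defining a smooth curve. To prove noncyclicity we adapt Brussel's method [B] of comparing two valuations.

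For cyclic twists we prove only the necessity of (1.3). Their algebras are cyclic when $|\mathcal T|$ divides $30$, by Wedderburn's theorem and the recent theorem of Belmans and Van den Bergh [BV] in degree $5$. We do not settle the case where $|\mathcal T|$ is a prime $\ge7$, in which a counterexample would be a noncyclic division algebra of prime degree.

In §2 we find a convenient equation for the Jacobian of a plane cubic and compute the algebras over a quadratic extension. In §3 we descend them to $k$, and §4 contains the resulting formula, with examples. In §5 we turn to degree $n$ and construct forms $f$ for which $\mathcal C_f$ splits a prescribed algebra. The noncyclic examples are given in §6 for the curves $\mathcal C_f$, and in §7 for cyclic twists.

We write $k_s$ for a separable closure of $k$, $G_k$ for its Galois group, and $\mathcal X(k)=H^1(k,\mathbb Q/\mathbb Z)$. For $\chi\in\mathcal X(k)$ and $a\in k^*$, the class of the corresponding cyclic algebra is $(\chi,a)$, or $(K/k,\sigma,a)$ if $\chi$ is given by a cyclic Galois algebra $K$ with generator $\sigma$. If a primitive $m$-th root of unity in $k$ is fixed, $(a)_m$ is the Kummer character and $\{a,b\}=((a)_m,b)$. We use the projection formulas and the relation $\{a,1-a\}=0$ freely (see [GS]). The following is standard; see [L] and [CK, §2].

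**Proposition 1.1.** *There is a surjective homomorphism*
$$\beta:\operatorname{Pic}(\mathcal C_{k_s})^{G_k}\to\mathrm{Br}(k(\mathcal C)/k)$$
*with kernel $\operatorname{Pic}(\mathcal C)$, compatible with extension of $k$. If an invariant class contains a divisor $\mathfrak d$ defined over a cyclic extension $K$ with generator $\sigma$, and $\sigma\mathfrak d-\mathfrak d=\operatorname{div}(h)$ with $h\in K(\mathcal C)^*$, then $\beta[\mathfrak d]=(K/k,\sigma,N_{K/k}(h))$.*

## §2. The Jacobian of a plane cubic and the map $\beta$

Let $\mathcal C:F(X,Y,Z)=0$ be a smooth cubic over any field $k$. If $\mathcal C(k)\ne\emptyset$ then $\mathrm{Br}(k(\mathcal C)/k)=0$, so we assume $\mathcal C(k)=\emptyset$. In particular $k$ is infinite. Choose coordinates so that the line $Y=0$ is transversal to $\mathcal C$, and make $F$ monic in $Z$. Then
$$g(T)=F(1,0,T)=T^3-e_1T^2+e_2T-e_3$$
is irreducible and separable. In characteristic $3$ we also require $e_1\neq0$. If this fails then $e_2\ne0$, and we interchange $X$ and $Z$.

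Let $K=k(\theta)$ with $g(\theta)=0$. The tangent at $Q=(1:0:\theta)$ is
$$\ell=Z-\theta X-\varphi Y,\qquad \varphi=-F_Y(1,0,\theta)/g'(\theta).$$
The form $N_{K/k}(\ell)-F$ is divisible by $Y$. The quotient is a quadratic form vanishing at the three conjugates of $Q$, so it too is divisible by $Y$. Hence
$$F=N_{K/k}(\ell)-Y^2(\lambda_1X+\lambda_2Y+\lambda_3Z),\qquad\lambda_i\in k.\tag{2.1}$$
For an indeterminate $x$ put
$$\nu=\lambda_3\theta^2-(\lambda_1+e_1\lambda_3)\theta,\qquad c=\frac{x+\nu}{g'(\theta)},\qquad S=\lambda_2+\operatorname{Tr}_{K/k}(\varphi c).$$
Thus $S\in k[x]$ has degree at most $1$. Denote conjugates by subscripts, read mod $3$, and let
$$\rho=\theta_1^2\theta_2+\theta_2^2\theta_3+\theta_3^2\theta_1,\qquad \rho'=\theta_1\theta_2^2+\theta_2\theta_3^2+\theta_3\theta_1^2,\qquad\delta=\rho-\rho'.$$
Then $\delta^2=-N_{K/k}(g'(\theta))\neq0$, and
$$r_1:=\rho+\rho'=e_1e_2-3e_3,\qquad r_2:=\rho\rho'=e_1^3e_3+e_2^3-6e_1e_2e_3+9e_3^2.$$
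The extension $K(\rho)/k(\rho)$ is cyclic, with generator $\sigma:\theta_i\mapsto\theta_{i+1}$.

**Proposition 2.1.** *The Jacobian of $\mathcal C$ is the elliptic curve*
$$\mathcal E:\ y^2-r_1Sy+r_2S^2=N_{K/k}(x+\nu).\tag{2.2}$$

*Proof.* (An equation valid in all characteristics is known from [ART]. We need the particular model (2.2), which is suggested by determinantal representations of $F$, cf. [Vi].)

The trace of $\theta^j/g'(\theta)$ is $0,0,1,e_1$ for $j=0,1,2,3$. So (2.1) gives, identically in $x$,
$$F=\ell_1\ell_2\ell_3-Y^2(c_1\ell_1+c_2\ell_2+c_3\ell_3+SY).\tag{2.3}$$
Put $s=(y-\rho'S)/\delta$ and $s'=-(y-\rho S)/\delta$, so that $y=\rho s+\rho's'$. Over $k_s$, the curve $\mathcal E$ is then given by
$$s+s'=S,\qquad ss'=c_1c_2c_3.$$
For each $i$ define functions $x,s,s'$ on $\mathcal C$ by
$$c_i=\ell_{i+1}\ell_{i+2}/Y^2,\qquad s=-c_{i+1}\ell_{i+1}/Y,\qquad s'=-c_{i+2}\ell_{i+2}/Y.\tag{2.4}$$
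By (2.3) they satisfy these equations, and so define a map $\iota_i:\mathcal C\to\mathcal E$.

Now $Y$ has a simple zero at each $Q_j$, while $\ell_j$ vanishes at least doubly at $Q_j$ and not at the other two points. So $x$ has a double pole at $Q_i$ and no other pole. The function $s$ has a triple pole at $Q_i$, and its only other possible pole is $Q_{i+2}$. But $s=S-s'$ is regular there. Hence $1,x,y$ form a basis of the Riemann–Roch space of $3Q_i$, and $\iota_i$ is an isomorphism taking $Q_i$ to the origin $\mathcal O$. The group $G_k$ permutes the $\iota_i$ as it permutes the $Q_i$, since an odd permutation interchanges both $\rho,\rho'$ and $s,s'$.

For $P=(x,y)$ on $\mathcal E$ let $Q_i(P)=\iota_i^{-1}(P)$, and consider the lines
$$L_i=c_i\ell_i+sY,\qquad L_i'=c_i\ell_i+s'Y.$$
Negation on $\mathcal E$ interchanges $s$ and $s'$. It follows from (2.4) that
$$\operatorname{div}L_i=Q_i+Q_{i+2}(P)+Q_{i+1}(-P),\qquad \operatorname{div}L_i'=Q_i+Q_{i+1}(P)+Q_{i+2}(-P).\tag{2.5}$$
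Indeed, the three listed points lie on the line and are distinct for general $P$. By continuity, (2.5) holds whenever $c_1c_2c_3\neq0$.

Each map $j_i(P)=[Q_i(P)-Q_i]$ is an isomorphism of elliptic curves from $\mathcal E$ to the Jacobian. Comparing (2.5) with $\operatorname{div}Y$ gives $j_{i+2}(P)+j_{i+1}(-P)=0$. So $j_1=j_2=j_3$, and this isomorphism is defined over $k$. ∎

We use this isomorphism to regard $\beta$ as a map on $\mathcal E(k)$.

**Proposition 2.2.** *Let $P=(x,y)\in\mathcal E(k)$, and let $R$ be the common value of the two sides of (2.2) at $P$.*

(i) *If $R\ne0$, then*
$$\beta(P)_{k(\rho)}=\Big(K(\rho)/k(\rho),\ \sigma,\ \frac{y-\rho S}{y-\rho'S}\Big).\tag{2.6}$$

(ii) *If $R=0$, then $K/k$ is cyclic and $S\neq0$. With the roots numbered so that $y=\rho S$, we have $\beta(P)=(K/k,\sigma,S)$.*

*Proof.* (i) Let $\mathfrak d=Q_1(P)-Q_1$. By (2.5), $\sigma\mathfrak d-\mathfrak d=\operatorname{div}(L_1'/L_2)$. The norm of $L_1'/L_2$ is the constant $\prod_i L_i'/L_i$. At $Q_1$ the three factors take the values $s'/s,\,1,\,1$. As $-1$ is a cube, Proposition 1.1 gives (2.6).

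(ii) Since $K$ is a field, $x+\nu=0$, so $x=\lambda_1=\lambda_3=0$. Thus $F=\ell_1\ell_2\ell_3-SY^3$, where $S\ne0$, and each $Q_i$ is a flex. One of $\rho,\rho'$ equals $y/S\in k$, so $K/k$ is cyclic. If $y=\rho S$ then $s'=0$, and (2.4) shows that $P=\iota_1(Q_3)$. For $\mathfrak d=Q_3-Q_1$ we get $\sigma\mathfrak d-\mathfrak d=\operatorname{div}(\ell_1/Y)$, and $\ell_1/Y$ has norm $S$. ∎

## §3. Descent from $k(\rho)$ to $k$

For $t\in k$ with $t^2+3t+9\neq0$, Shanks's cubic algebra [Sh]
$$M_t=k[T]/\big(T^3-tT^2-(t+3)T-1\big)\tag{3.1}$$
has discriminant $(t^2+3t+9)^2$. In every characteristic it is cyclic Galois, with generator $T\mapsto-1/(1+T)$. Let $\chi_t\in\mathcal X(k)$ be its character.

Suppose $k$ contains a primitive cube root of unity $\omega$. The generator multiplies $(T-\omega^2)/(T-\omega)$ by $\omega$. Also $(T-\omega)^3=(t-3\omega)(T^2+T)$ in $M_t$, and likewise for $\omega^2$. Hence
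$$\chi_t=\Big(\frac{t-3\omega^2}{t-3\omega}\Big)_3.\tag{3.2}$$

For any $y,S\in k$ set
$$\begin{aligned}R&=y^2-r_1Sy+r_2S^2,& U&=2y-r_1S,\\ V&=U^2-2R,& W&=e_1^3US-3U(y+r_1S)+3R.\end{aligned}\tag{3.3}$$

**Proposition 3.1.** *Suppose $R\neq0$. If $USV(W^2+3WV+9V^2)=0$, then the class on the right of (2.6) is trivial. Otherwise it is the restriction to $k(\rho)$ of $\big(\chi_{W/V},\,R/(US)\big)$.*

*Proof.* We may assume $\rho\in k$. Put $z=y-\rho S$, $z'=y-\rho'S$ and $J=US$. Then
$$zz'=R,\qquad z'^2-z^2=\delta J,\qquad z^2+z'^2=V.$$
If $JV=0$, then $(z/z')^4=1$, so $z/z'$ is a cube and the class is trivial. Assume from now on that $JV\ne0$.

Suppose first that $\operatorname{char}(k)\neq3$ and $H:=e_1^2-3e_2\neq0$. Restriction to a quadratic extension is injective on $3$-torsion, so we may assume $\omega\in k$. The Lagrange resolvents
$$u=(\theta_1+\omega\theta_2+\omega^2\theta_3)^3,\qquad u'=(\theta_1+\omega^2\theta_2+\omega\theta_3)^3$$
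satisfy
$$uu'=H^3,\qquad u+u'=2e_1^3-9r_1,\qquad u-u'=\epsilon\delta,$$
where $\epsilon=3(\omega-\omega^2)=(\omega^2-\omega)^3$. The class in (2.6) is $\{u',z/z'\}=\{u/u',z/z'\}$.

Let $b=(uz^2-u'z'^2)/\delta$ and $b'=(uz'^2-u'z^2)/\delta$. Then
$$b'=uJ+\epsilon z^2=u'J+\epsilon z'^2,\qquad b=-uJ+\epsilon z'^2=-u'J+\epsilon z^2.\tag{3.4}$$
Also $b'+b=\epsilon V$ and $b'-b=(u+u')J=2W+3V$. Therefore
$$b'=W-3\omega^2V,\qquad b=-(W-3\omega V),\tag{3.5}$$
$$W^2+3WV+9V^2=-bb'=H^3J^2+27R^2.\tag{3.6}$$
These are polynomial identities over $\mathbb Z[\omega]$ in $\theta_i,y,S$, so they hold in every characteristic.

If $bb'=0$, then $u/u'=(z/z')^{\pm2}$ and the class is trivial. Otherwise apply the rule $\{a_1,a_2\}=\{a_1/a_2,\,a_1+a_2\}$ to the four sums in (3.4). Since $\epsilon$ and $-1$ are cubes,
$$\begin{aligned}\{uJ,z^2\}&=\{uJ/z^2,\,b'\},&\{u'J,z'^2\}&=\{u'J/z'^2,\,b'\},\\ \{uJ,z'^2\}&=\{uJ/z'^2,\,b\},&\{u'J,z^2\}&=\{u'J/z^2,\,b\}.\end{aligned}$$
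Add the upper two equations and subtract the lower two. As $uu'$ is a cube, the result is
$$2\{u/u',\,z/z'\}=2\{J/R,\,b'/b\}.$$
So our class is $\{b'/b,\,R/J\}$, which equals $(\chi_{W/V},R/J)$ by (3.2) and (3.5).

There remain the case $\operatorname{char}(k)=3$, where $H=e_1^2\neq0$, and the case $\operatorname{char}(k)\ne3$, $H=0$. In both, (3.6) is nonzero. Take a complete discrete valuation ring $\mathfrak o$ of characteristic $0$ with residue field $k$, and lift $e_1,e_2,e_3,y,S$ to $\mathfrak o$ so that $H\ne0$. Then $\rho$ lifts by Hensel's lemma, and both cyclic algebras lift to Azumaya algebras over $\mathfrak o$. Their classes agree over the fraction field by the case already treated. So they agree in $\mathrm{Br}(\mathfrak o)$, and hence in $\mathrm{Br}(k)$. ∎

## §4. $\mathrm{Br}(k(\mathcal C)/k)$ for an arbitrary plane cubic, with examples

**Theorem 4.1.** *Let $k$ be any field, and let $\mathcal C$ be a smooth plane cubic over $k$ with no rational point, with coordinates chosen as in §2. Let $\mathcal E$ be its Jacobian (2.2). Then $\beta:\mathcal E(k)\to\mathrm{Br}(k(\mathcal C)/k)$ is a surjective homomorphism. For $P=(x,y)\in\mathcal E(k)$, in the notation of (3.1) and (3.3),*
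$$\beta(P)=\Big(\chi_{W/V},\ \frac{R}{US}\Big)\qquad\text{if }\ RUSV(W^2+3WV+9V^2)\neq0.$$
*If this product vanishes and $R\ne0$, then $\beta(P)=0$. If $R=0$, then $\beta(P)=(K/k,\sigma,S)$ as in Proposition 2.2(ii).*

*Proof.* An invariant divisor class of degree $1$ would contain a rational point. So every invariant class has degree divisible by $3$, and differs from a class of degree $0$ by a multiple of a line section. Surjectivity therefore follows from Proposition 1.1. The group $\mathrm{Br}(k(\mathcal C)/k)$ is $3$-torsion, and $[k(\rho):k]\le2$. So the formulas follow from Propositions 2.2 and 3.1. ∎

For binary cubic forms one entry can be kept fixed, and the other depends only on the second coordinate of the point, whether or not the form is diagonalizable. When $\mu_3\subseteq k$, symbols of this kind are in [ChK].

**Corollary 4.2.** *Let $\operatorname{char}(k)\ne2,3$, and let $f=AX^3+3BX^2Y+3CXY^2+DY^3$ be nondegenerate with $\mathcal C_f(k)=\emptyset$. Put*
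$$G=A^2D-3ABC+2B^3,\qquad \Delta_f=\big(G^2+4(AC-B^2)^3\big)/(4A^2).$$
*Then $AG\ne0$, and the Jacobian is $w^2=x^3-27\Delta_f$. For a rational point $(x,w)$ on it,*
$$\beta(x,w)=(\chi_t,\,A),\qquad\text{where }\ t=\frac{Aw}{G}-\frac32,$$
*unless $t=3\omega$ for a primitive cube root of unity $\omega\in k$. In that case $\beta(x,w)=\{A,G\}$, formed with this $\omega$.*

*Proof.* The values $f(1,0)=A$ and $f(-B,A)=AG$ are nonzero because $\mathcal C_f(k)=\emptyset$. For $F=Z^3-f$ we have $\theta^3=A$ and $\varphi=B\theta/A$, so
$$\lambda_1=3(AC-B^2)/A,\qquad \lambda_2=D-B^3/A^2,\qquad\lambda_3=0,\qquad S=G/A^2.$$
Equation (2.2) reads $y^2+3ASy+9A^2S^2=x^3-A\lambda_1^3$. Setting $w=y+\frac32AS$ gives the stated model, and $t=y/(AS)$.

Over $k(\rho)=k(\omega)$ take $\theta_{i+1}=\omega\theta_i$, so that $\rho=3\omega A$ and $\rho'=3\omega^2A$. Then (2.6) is $\{A,(t-3\omega)/(t-3\omega^2)\}$, which is $(\chi_t,A)$ by (3.2). The equality descends to $k$ as before. The exceptional case is Proposition 2.2(ii). ∎

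**Example 4.3.** Let $f=4X^3+12XY^2+4Y^3$ over $\mathbb Q$. This is the nondiagonalizable form of [HHW, Ex. 6.6], where the algebras are identified by their local invariants. Here $G=64$, and the Jacobian is $w^2=x^3-8640$. The generator of $\mathcal E(\mathbb Q)$ given there becomes $(24,72)$, so $t=3$. Since $M_3$ is cyclic and ramified only at $3$, the relative Brauer group is generated by
$$\big(\mathbb Q(\cos\tfrac{2\pi}9)/\mathbb Q,\ \sigma,\ 4\big).$$
This algebra is nonsplit exactly at $2$ and $3$, in agreement with [HHW].

**Example 4.4.** Let $F=Z^3-X^2Z-X^3+26XY^2-26Y^3$ over $\mathbb Q$. This curve has no $13$-adic point. We have $\varphi=0$, $\nu=26\theta$, $S=26$, $r_1=-3$ and $r_2=8$, so
$$\mathcal E:\ y^2+78y+5408=x^3-676x+17576.$$
For $P=(0,78)$, Theorem 4.1 gives $\beta(P)=(\chi_{78/29},\,26/9)$. This is nonsplit, because $T^3-3T-1$ is irreducible mod $13$.

**Remark 4.5.** For a general cubic, neither entry can be made independent of $P$. Take a smooth cubic over $\mathbb Q$ that is congruent to $X^3+2Y^3+4Z^3$ mod $8$, and to a norm form of $\mathbb F_{125}/\mathbb F_5$ mod $5$. A number field over which it has a point has ramification indices divisible by $3$ above $2$, and residue degrees divisible by $3$ above $5$. So such a field is neither cyclic cubic nor of the form $\mathbb Q(\sqrt[3]a)$. By [CK, §4.3], the class attached to the generic point of $\mathcal E$ is split by $L(\mathcal E)$ only if $\mathcal C(L)\neq\emptyset$. Hence this class has no presentation $(\chi,a)$ of degree $3$ with $\chi$ or $a$ defined over $\mathbb Q$.

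## §5. Algebras split by $\mathcal C_f:Z^n=f(X,Y)$

From now on $\operatorname{char}(k)\nmid n$. The first lemma is due to Albert for prime $n$ and to Vishne [V] for prime powers.

**Lemma 5.1.** *Suppose $k$ satisfies (1.3), and let $a\in k^*$. If $\alpha\in\mathrm{Br}(k)$ is split by the étale algebra $k[T]/(T^n-a)$, then $\alpha=(\chi,a)$ with $n\chi=0$.*

*Proof.* If $p^e$ exactly divides $n$, then $k[T]/(T^{p^e}-a)$ splits the $p$-primary part of $\alpha$, by restriction and corestriction. So we may assume $n=p^e$. Over $k'=k(\mu_p)$ our étale algebra is cyclic Galois, whence $\alpha_{k'}=\{a,b\}=-((b)_n,a)$ for some $b$. Then $[k':k]\,\alpha=-(\operatorname{cor}(b)_n,\,a)$, and $[k':k]$ is prime to $p$. ∎

**Corollary 5.2.** *Suppose $k$ satisfies (1.3), and let $f$ be nondegenerate of degree $n$ with $a=f(1,0)\ne0$. Then every class in $\mathrm{Br}(k(\mathcal C_f)/k)$ has the form $(\chi,a)$ with $n\chi=0$.*

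*Proof.* The class vanishes in $\mathrm{Br}(\mathcal C_f)$, hence on the subscheme $Y=0$, which is $\operatorname{Spec}k[T]/(T^n-a)$. ∎

The next proposition supplies the curves for our counterexamples. We obtain them by deforming a singular curve, an idea also used for splitting algebras by curves of genus $1$ (see the discussion of Artin's polygons in [AAS]).

**Proposition 5.3.** *Let $k$ be complete for a nontrivial discrete valuation. Let $n=qr$, and suppose $k$ satisfies (1.3) with $q$ in place of $n$. Let $\psi\in\mathcal X(k)$ have order $r$, with associated field $K$. Let $a\in k^*$ be such that $T^q-a$ is irreducible over $K$, and let $\xi$ be a root. If $\alpha\in\mathrm{Br}(k)$ satisfies*
$$\alpha_{k(\xi)}=(\psi,\xi),$$
*then $\alpha\in\mathrm{Br}(k(\mathcal C_f)/k)$ for some nondegenerate binary form $f$ of degree $n$ over $k$.*

*Proof.* The index of $\alpha_{k(\xi)}$ divides $r$. So $\alpha$ is represented by an algebra $D$ of degree $n$ containing $k(\xi)$, and the centralizer of $k(\xi)$ is the cyclic algebra $(\psi,\xi)$. Thus $D$ contains $K$ and an element $x$ with $x^r=\xi$ that induces a generator of $\operatorname{Gal}(K/k)$.

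The centralizer $B$ of $K$ has degree $q$ over $K$ and contains the field $K(\xi)$. By Lemma 5.1 and the Skolem–Noether theorem,
$$B=\bigoplus_{j=0}^{q-1}M\xi^j,$$
where $M$ is a cyclic Galois $K$-algebra on which conjugation by $\xi$ induces a generator $\tau$. Write $K=k(\theta)$ and $M=K[m]$.

For $b\in B$ put $b^{(j)}=x^{-j}bx^j$ and $z=x(T+b)\in D[T]$. Then
$$z^r=\xi\,(T+b^{(r-1)})\cdots(T+b^{(1)})(T+b)\in B[T].$$
In a matrix representation of $D$ over $k_s$, the element $z$ permutes the eigenspaces of $K$ cyclically. Therefore
$$\operatorname{Nrd}_D(Z-z)=\operatorname{Nrd}_B(Z^r-z^r)=Z^n+\sum_{i=1}^qc_i(T)Z^{r(q-i)},\tag{5.1}$$
where $c_i\in k[T]$ has degree at most $ri$. Since $\xi$ has reduced characteristic polynomial $\Lambda^q-a$ in $B$, we have $\deg c_i<ri$ for $i<q$, and $\deg c_q=n$. We seek $b$ with $c_1=\dots=c_{q-1}=0$. As $\theta$ has $r$ distinct conjugates, it suffices to arrange that
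$$(T-\theta)^i\ \text{ divides }\ c_i(T)\qquad(1\le i<q).\tag{5.2}$$

Take $b=\varepsilon b'-\theta$ with $\varepsilon\in k$ and $b'\in B$, and substitute $T=\theta+\varepsilon U$ in $B[T]$. Then $z^r=\varepsilon w$, where
$$w=\xi\prod_{j=r-1}^{1}\big(\theta-\theta^{(j)}+\varepsilon(U+b'^{(j)})\big)\cdot(U+b').$$
Write $\operatorname{Nrd}_B(\Lambda-w)=\Lambda^q+\sum_i d_i(U)\Lambda^{q-i}$, so that $c_i(\theta+\varepsilon U)=\varepsilon^id_i(U)$. For $\varepsilon\neq0$, condition (5.2) says that $(\varepsilon,b')$ is a zero of the $k$-polynomial map
$$\Phi:k\times B\to\bigoplus_{i=1}^{q-1}K[U]/(U^i),\qquad \Phi(\varepsilon,b')=(d_i\bmod U^i)_i.$$

At $\varepsilon=0$ we have $w=g\,\xi(U+b')$, where $g=\prod_{j=1}^{r-1}(\theta-\theta^{(j)})\in K^*$. If also $b'=m$, then $w$ permutes the eigenlines of $M$ cyclically, so
$$\operatorname{Nrd}_B(\Lambda-w)=\Lambda^q-w^q=\Lambda^q-g^qa\,N_{M/K}(U+m).\tag{5.3}$$
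Thus $\Phi(0,m)=0$.

We claim that the derivative of $\Phi$ with respect to $b'$ is surjective at $(0,m)$. By (5.3), the adjugate of $\Lambda-w$ is $\sum_{l=0}^{q-1}\Lambda^{q-1-l}w^l$, and
$$w^l=g^l\prod_{j=1}^l(U+\tau^jm)\,\xi^l.$$
Vary $b'$ in the direction $\xi^{-i}m'$, where $m'\in M$ and $1\le i<q$. The derivative of $\operatorname{Nrd}_B(\Lambda-w)$ is
$$-\sum_{l=0}^{q-1}\Lambda^{q-1-l}\operatorname{Trd}_B(w^lg\,\xi^{1-i}m')=-g^i\Lambda^{q-i}\operatorname{Tr}_{M/K}\Big(m'\prod_{j=1}^{i-1}(U+\tau^jm)\Big).$$
So only $d_i$ moves, and it suffices to see that these traces give all polynomials of degree $<i$.

Over $k_s$, let $m_h$, for $h\in\mathbb Z/q$, be the distinct conjugates of $m$, in the order given by $\tau$. The traces span the same space as the polynomials
$$\Pi_h=\prod_{j=h+1}^{h+i-1}(U+m_j).$$
For $0\le h<l\le i-1$ we have $\Pi_h(-m_l)=0$, while $\Pi_h(-m_h)\neq0$ for all $h$. Hence $\Pi_0,\dots,\Pi_{i-1}$ are linearly independent, which proves the claim.

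By the implicit function theorem over $k$, the map $\Phi$ has zeros with $\varepsilon\ne0$ arbitrarily near $(0,m)$. For such a zero, (5.1) becomes
$$\operatorname{Nrd}_D(Z-Xx-Yxb)=Z^n-f(X,Y),\qquad f(X,Y)=-Y^nc_q(X/Y).$$
The polynomial $d_q$ is close to $-g^qaN_{M/K}(U+m)$, which has $q$ simple roots. By Hensel's lemma $c_q$ has $q$ distinct roots close to $\theta$. Since $c_q\in k[T]$, it has $q$ distinct roots close to each of the $r$ conjugates of $\theta$. So $f$ is nondegenerate if the zero is near enough to $(0,m)$.

Finally, over $k(\mathcal C_f)$ the element $(X/Y)x+xb$ has the simple eigenvalue $Z/Y$. Hence $D\otimes_k k(\mathcal C_f)$ contains an idempotent of rank $1$, and is split. ∎

## §6. Noncyclic algebras in $\mathrm{Br}(k(\mathcal C_f)/k)$

We recall a fact about a Henselian field with residue field $\kappa$ (see [TW, App. A]). If a Galois extension of degree prime to $\operatorname{char}(\kappa)$ has inertia group of exponent $m$, then $m$ is also the exponent of the quotient of the value groups, and the residue field of the extension contains $\mu_m$. If the extension is abelian, then $\mu_m\subseteq\kappa$.

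**Lemma 6.1.** *Let $n=qr$, where $q,r>1$ are powers of a prime $p$. Let $F$ be a field with $\operatorname{char}(F)\neq p$, let $k=F((t))$, and let*
$$\alpha=\alpha_0+(\psi,t),\qquad\alpha_0\in\mathrm{Br}(F),\quad\psi\in\mathcal X(F),\quad r\psi=0.$$
*Assume the following.*

(i) *$\psi\notin q\mathcal X(F)$.*

(ii) *$F$ embeds in a field $\kappa_0((\pi))$ with $\mu_{pq}\not\subseteq\kappa_0$, and over $\widehat k=\kappa_0((\pi))((t))$ we have $\alpha=(\chi_0,\pi t^q)$ for some $\chi_0\in\mathcal X(\kappa_0)$ of order $n$.*

*Then $n$ divides the index of $\alpha$, and no cyclic extension of degree $n$ splits $\alpha$. If $\mu_p\not\subseteq\kappa_0$, then no Galois extension of degree $n$ splits $\alpha$.*

*Proof.* Give $\widehat k$ its Henselian valuation with value group $\mathbb Z^2$, where $\pi$ and $t$ have values $(1,0)$ and $(0,1)$. The character $\chi_0$ is unramified, and $(1,q)$ has order $n$ mod $n\mathbb Z^2$. So $\widehat D=(\chi_0,\pi t^q)$ is a division algebra of degree $n$, with value group $\mathbb Z^2+\mathbb Z\cdot\frac1n(1,q)$. This proves the first assertion.

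Let $L/k$ be a Galois splitting field of degree $n$. Then $\widehat L=L\widehat k$ has degree $n$ over $\widehat k$, has the same Galois group, and embeds in $\widehat D$.

Suppose $L/k$ is cyclic. As $\mu_{pq}\not\subseteq\kappa_0$, the value group of $\widehat L$ has exponent dividing $q$ mod $\mathbb Z^2$. It therefore lies in
$$\mathbb Z^2+\mathbb Z\cdot\tfrac1q(1,q)=\tfrac1q\mathbb Z\times\mathbb Z.$$
So $\widehat L$, and hence $L$, is unramified for the $t$-adic valuation. Thus $L=L_0((t))$, where $L_0$ is defined by a character $\Xi\in\mathcal X(F)$ of order $n$. The residue $\psi$ of $\alpha$ vanishes over $L_0$, so $\psi$ is a multiple of $\Xi$. Since $r\psi=0$, it is a multiple of $q\Xi$. This contradicts (i).

If $\mu_p\not\subseteq\kappa_0$, then the residue field of $\widehat L$, which has $p$-power degree over $\kappa_0$, does not contain $\mu_p$. So $\widehat L$ is unramified. To split $\widehat D$ it must then kill $\chi_0$. Hence it is cyclic, which we have excluded. ∎

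**Theorem 6.2.** *Let $k_0$ be a field, and let $n\ge2$ with $\operatorname{char}(k_0)\nmid n$. The following are equivalent.*

(a) *For every field $k\supseteq k_0$ and every nondegenerate binary form $f$ of degree $n$ over $k$, each element of $\mathrm{Br}(k(\mathcal C_f)/k)$ is the class of a cyclic algebra of degree dividing $n$.*

(b) *$\mu_{p^e}\subseteq k_0(\mu_p)$ for every prime power $p^e$ dividing $n$.*

*Moreover, if $p^e$ exactly divides $n$ and $\mu_{p^e}\not\subseteq k_0(\mu_p)$, then one of these groups contains a noncyclic division algebra of degree $p^e$. If also $\mu_p\not\subseteq k_0$, the algebra can be chosen not to be a crossed product.*

*Proof.* Corollary 5.2 shows that (b) implies (a); if $f(1,0)=0$, the curve has a rational point and the group is trivial. The converse follows from the last assertions, because a $p$-primary class split by a cyclic extension is split by its largest subextension of $p$-power degree.

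We may assume $n=p^e$. Indeed, suppose $f$ gives an example in degree $p^e$. Then $\mathcal C_f(k)=\emptyset$, so $f(1,0)f(0,1)\ne0$. For $m=n/p^e$ the form $f(X^m,Y^m)$ is therefore nondegenerate, and its curve maps onto $\mathcal C_f$.

We may also assume that there is $\chi_0\in\mathcal X(k_0)$ of order $n$. If there is none, replace $k_0$ by the subfield of $k_0(x_1,\dots,x_n)$ fixed under cyclic permutation of the variables. This is a regular extension, so the hypotheses on roots of unity are unchanged.

Let $\kappa=k_0(\mu_p)$. Let $\zeta$ generate the group of $p$-power roots of unity in $\kappa$, and let $q$ be its order. Then $p\le q<n$. Put $r=n/q$.

The polynomial $T^q-\zeta$ is irreducible over $\kappa$, since $\zeta$ is not a $p$-th power, and $\sqrt{-1}\in\kappa$ if $4\mid q$. Let $\eta$ be a root. The extension $\kappa(\eta^{1/p})/\kappa$ is cyclotomic, hence abelian. So the character $(\eta)_p$ of $\kappa(\eta)$ is the restriction of some $\chi\in\mathcal X(\kappa)$ of $p$-power order.

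Let $F=k_0(u)$, $k=F((t))$ and $d=1-u/\zeta$. With corestrictions taken from $\kappa(u)$ to $F$, define
$$\psi=q\chi_0+\operatorname{cor}(d)_p,\qquad\alpha_0=(\chi_0,u)-\operatorname{cor}(\chi,d),\qquad\alpha=\alpha_0+(\psi,t).\tag{6.1}$$
Then $r\psi=0$. We check the hypotheses of Lemma 6.1.

In $\kappa((u))$ the element $d$ is a $p^j$-th power for every $j$. So over $k_0((u))((t))$ we have $\psi=q\chi_0$ and $\alpha=(\chi_0,ut^q)$. This gives (ii) with $\kappa_0=k_0$, and shows that $\psi$ has order $r$.

Over $\kappa(u)$, the character $\operatorname{cor}(d)_p$ is the sum of the conjugates of $(d)_p$. Since $\kappa=k_0(\zeta)$, exactly one of them ramifies at $u=\zeta$. So $\psi$ ramifies there. If $\psi=q\Xi$, then $\Xi$ would have order $pq$ on the inertia group, forcing $\mu_{pq}\subseteq\kappa$. This proves (i).

Now let $v^q=u$. Then $d$ is the norm of $1-v/\eta$ from $\kappa(\eta,v)$ to $\kappa(v)$. Using the corestriction for this extension, we have in $\mathrm{Br}(\kappa(v))$
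$$(\chi,d)=\operatorname{cor}\{\eta,\,1-v/\eta\}=\operatorname{cor}\{v,\,1-v/\eta\}=\{v,d\}=-((d)_p,v).$$
Hence $\alpha_0=(\psi,v)$ over $F(v)$. With $a=ut^q$ and $\xi=vt$ we obtain
$$\alpha_{k(\xi)}=(\psi,\xi).$$
In particular the index of $\alpha$ divides $n$. As $\psi$ is unramified at $u=0$, Eisenstein's criterion shows that $T^q-u$ is irreducible over the extension of $F$ defined by $\psi$. So $T^q-a$ is irreducible over the corresponding extension of $k$.

Proposition 5.3 now gives a nondegenerate $f$ with $\alpha\in\mathrm{Br}(k(\mathcal C_f)/k)$. By Lemma 6.1, the division algebra in $\alpha$ has degree $n$ and has the stated properties. ∎

**Corollary 6.3.** *Statement (a) holds for $k_0=\mathbb Q$ if and only if $n$ is squarefree. If $n$ is divisible by the square of an odd prime, then over $\mathbb Q(u)((t))$ some smooth curve $Z^n=f(X,Y)$ splits a division algebra that is not a crossed product.*

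**Example 6.4.** For $k_0=\mathbb Q$ and $n=4$ we have $q=2$ and $d=1+u$, and we can take $\chi=(2)_2$. Let $\chi_0$ define $\mathbb Q(\mu_5)$. Then (6.1) is
$$\alpha=(\chi_0,\,ut^2)+\{1+u,\,2t\},$$
where the second term is a quaternion class. This is a noncyclic division algebra of degree $4$ over $\mathbb Q(u)((t))$, split by a smooth curve $Z^4=f(X,Y)$.

## §7. Cyclic twists of higher order

We return to curves of genus $1$ and the cup products (1.2).

**Theorem 7.1.** *Let $n=p^e$, and let $k_0$ be a field with $\operatorname{char}(k_0)\neq p$ and $\mu_n\not\subseteq k_0(\mu_p)$. Then over some field $k\supseteq k_0$ there is a cyclic twist $\mathcal C$, with $|\mathcal T|=n$, such that $\mathrm{Br}(k(\mathcal C)/k)$ contains a noncyclic division algebra of degree $n$. If $\mu_p\not\subseteq k_0$, the algebra can be chosen not to be a crossed product.*

*Proof.* We apply Lemma 6.1 with $q=n/p$ and $r=p$. Let $\kappa=k_0(\mu_p)$, let $j$ be an indeterminate, and let
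$$\mathcal E:\ y^2+xy=x^3-\frac{36x+1}{j-1728}.$$
This curve has invariant $j$ and split multiplicative reduction at $j=\infty$. So over $k_0((1/j))$ it is a Tate curve whose parameter is a uniformizer [Si, Ch. V]. Write this parameter as $z^n$. Over $\kappa((z))$ we then have $\mathcal E=\mathbb G_m/z^{n\mathbb Z}$.

Let $\mathcal T$ be generated by $z$, and fix an embedding $\iota:\mu_p\to\mathcal T$. Let $F_0\subseteq\kappa((z))$ be the field of definition of $\mathcal T$ and $\iota$ over $k_0(j)$. Let $F_0'$ be the abelian extension of $F_0$ cut out by the Galois action on $\operatorname{Hom}(\mu_n,\mathcal T)$. Over $F_0'$ we identify $\mathcal T$ with $\mu_n$ compatibly with $\iota$, and hence $\mathcal T'=\operatorname{Hom}(\mathcal T,\mu_n)$ with $\mathbb Z/n$.

By Igusa's theorem [I], the image of $G_{k_0(j)}$ in $\operatorname{Aut}(\mathcal E[n])$ contains $SL_2(\mathbb Z/n)$. Its determinant is the cyclotomic character. Take a basis of $\mathcal E[n]$ beginning with a generator of $\mathcal T$. For each value $c$ of the mod $n$ cyclotomic character of $k_0$, some automorphism acts by $\operatorname{diag}(c,1)$, and such an automorphism fixes $F_0'$. Therefore
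$$\operatorname{Gal}(F_0'(\mu_n)/F_0')=\operatorname{Gal}(k_0(\mu_n)/k_0).\tag{7.1}$$

Let $s$ be an indeterminate, and let $P$ be the point $sz$ of $\mathcal E$ over $\kappa(s)((z))$. The substitutions $s\mapsto s^m$ move $P$ to infinitely many points, so $P$ is not algebraic over $F_0$. Thus $F_0(P)\cong F_0(\mathcal E)$. Choose a basis $b_1=1,b_2,\dots,b_N$ of $F_0'$ over $F_0$, and with new indeterminates $x_i$ put
$$F=F_0(P)(x_1,\dots,x_N),\qquad F'=FF_0',\qquad b=\sum_i x_ib_i\in F',\qquad k=F((t)).$$
Let $[b]\in H^1(F',\mu_n)$ and $[t]\in H^1(k,\mu_p)$ be the Kummer classes. Let $\mathcal C$ be the twist of $\mathcal E$ by
$$\gamma=\gamma_0+\iota_*[t],\qquad\gamma_0=\operatorname{cor}_{F'/F}[b]\in H^1(F,\mathcal T).$$
By (1.2), $\mathrm{Br}(k(\mathcal C)/k)$ contains
$$\alpha=\partial(P)\cup\gamma=\partial(P)\cup\gamma_0+(\psi,t),$$
where $\psi\in H^1(F,\mathbb Z/p)$ is the image of $\partial(P)$ under the surjection $\mathcal T'\to\mathbb Z/p$ dual to $\iota$. The index of $\alpha$ divides $n$, because $\gamma$ is split by its torsor, which has degree $n$.

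In terms of Tate curves, the dual isogeny is the $n$-th power map $\mathbb G_m/z^{\mathbb Z}\to\mathbb G_m/z^{n\mathbb Z}$. So over $\kappa(s,x_1,\dots,x_N)((z))$, which contains $F$, the character $\psi$ defines the ramified extension generated by $(sz)^{1/p}$. If $\psi=q\Xi$, then $\Xi$ has order $n$ on the inertia group, which forces $\mu_n\subseteq\kappa$. This proves (i) of Lemma 6.1.

For (ii), write $F'=\kappa_0(b)$ with $\kappa_0=F_0'(P)(x_2,\dots,x_N)$. Since $P$ is generic and $\mathcal E/\mathcal T$ is geometrically irreducible, $\partial(P)$ restricts to a character $\chi_0\in\mathcal X(\kappa_0)$ of order $n$. The restriction of $\gamma_0$ to $F'$ is the Kummer class of
$$\pi=b\prod_{\tau\neq1}\tau(b)^{c_\tau}$$
for some integers $c_\tau$, where $\tau$ runs over $\operatorname{Gal}(F'/F)$. The linear forms $\tau(b)$ with $\tau\neq 1$ are not proportional to $b$, so $\pi$ is a uniformizer at $b=0$. Hence $F\subseteq\kappa_0((\pi))$, and $\alpha=(\chi_0,\pi t^q)$ over $\kappa_0((\pi))((t))$.

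The field $\kappa_0$ is regular over $F_0'$. By (7.1), $\mu_n\not\subseteq\kappa_0$, and $\mu_p\not\subseteq\kappa_0$ if $\mu_p\not\subseteq k_0$. So Lemma 6.1 applies and completes the proof. ∎
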